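\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

\begin{document}

\title[The threshold for non-uniqueness]{The exact threshold for non-uniqueness in cross-diffusion systems with advection}
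\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two species on the line diffuse under a common power-law pressure and are advected in opposite directions. For every exponent $\alpha>0$ and all bounded initial densities with finite first moment, vacuum included, we determine the time up to which the bounded weak solution is unique. On every longer interval there is a continuum of solutions. Uniqueness holds for all times if and only if the right-moving species starts entirely to the right of the other one. For $\alpha\le1$, we also identify the weak closure of the set of solutions, and we prove that one admissibility condition selects exactly one of them, the vanishing-viscosity limit.
\end{abstract}

\maketitle

\section{Introduction}

Cross-diffusion systems of Busenberg--Travis type \cite{BT} describe populations that move down the gradient of a pressure generated by their total density. Without advection, they have solutions that keep initially separated populations apart \cite{BGHP}. When each species has its own drift, the equations no longer decide whether the populations block or penetrate each other. In this work, we determine exactly when this ambiguity occurs for the system
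\begin{equation}\label{eq:sys}
\begin{split}
\pa_t u&=\pa_x(u\,\pa_x p(s))-\pa_x u,\\
\pa_t v&=\pa_x(v\,\pa_x p(s))+\pa_x v\quad\mbox{in }(0,T)\times\R,\\
u(0)&=u^0,\quad v(0)=v^0.
\end{split}
\end{equation}
Here $s=u+v$, $\alpha>0$, and $p(s)=s^{\alpha-1}/(\alpha-1)$, with $p(s)=\log s$ for $\alpha=1$. We write $P(s)=s^\alpha/\alpha$, so that $s\,\pa_xp(s)=\pa_xP(s)$. Our only assumption on the data is
\begin{equation}\label{eq:data}
0\le u^0,v^0\in L^\infty(\R),\qquad s^0(1+|x|)\in L^1(\R),\qquad M:=\int_\R s^0\diff x>0.
\end{equation}

For species-dependent drifts in one dimension, existence of weak solutions was proved under ordering assumptions in \cite{KM}, for $\alpha\le1$ in \cite{MP1,ES,MP2}, and for all $\alpha>0$ in \cite{Sk}. Segregated solutions for $\alpha>1/3$ were constructed in Lagrangian coordinates in \cite{SS}.

Non-uniqueness was discovered simultaneously in two papers. Carrillo, J\"ungel, Skrzeczkowski, and Yao \cite[Theorem 1.4]{CJSY} consider \eqref{eq:sys} with $u^0$ compactly supported in $(-\infty,0]$ and $v^0(x)=u^0(-x)$. They find one solution that stays segregated and another one for which $\int_0^\infty u(t)\diff x>0$ on a set $\mathcal F$ of times of positive measure, where
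\begin{equation}\label{eq:old}
\essinf\mathcal F\le \frac{\int_\R u^0|x|\diff x}{\int_\R u^0\diff x}.
\end{equation}
Elbar and Parker \cite{EP} treat variable drifts, $\alpha>1/3$, and segregated data with one interface, near which the densities are bounded below. More recently, Parker \cite{Pa} observed that $u/s$ solves a scalar conservation law in mass coordinates. On a bounded interval, he derived from it an Ole\u{\i}nik estimate away from vacuum and another proof of non-uniqueness. All these arguments compare a vanishing-viscosity limit with a solution that preserves an interface. Finding a condition that selects one solution is posed as an open problem in \cite{CJSY}; an entropy condition for the conservation law is suggested, without proof, in \cite{Pa}.

We will see that no initial interface is needed for non-uniqueness. To describe the whole set of solutions, it is convenient to allow a friction between the species. Quotients by $s$ are set to zero where $s=0$.

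\begin{Def}\label{def:sol}
Let $\gamma:(0,T)\times\R\to[0,1]$ be measurable. A pair $u,v\ge0$ is a {\em relaxed solution} with friction $\gamma$ if
\begin{equation}\label{eq:class}
s\in L^\infty((0,T)\times\R),\quad s(1+|x|)\in L^\infty(0,T;L^1(\R)),\quad \pa_xs^\alpha\in L^2((0,T)\times\R),
\end{equation}
and if the equations
\begin{equation}\label{eq:relaxed}
\pa_tu=\pa_x\Big(\frac us\,\pa_xP(s)-u+2\gamma\frac{uv}{s}\Big),\qquad
\pa_tv=\pa_x\Big(\frac vs\,\pa_xP(s)+v-2\gamma\frac{uv}{s}\Big)
\end{equation}
with data $u^0,v^0$ hold against test functions in $C_c^\infty([0,T)\times\R)$. It is a {\em bounded weak solution} to \eqref{eq:sys} if $\gamma=0$, and a {\em regular weak solution} if moreover $\pa_xs^{\alpha/2}\in L^2((0,T)\times\R)$.
\end{Def}

Regular weak solutions are exactly those of \cite[Definition 1.2]{CJSY}. Let
\[
\Delta_0=\essinf\{y-x:\ x<y,\ u^0(x)\,v^0(y)>0\}\in[0,\infty],
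\]
the essential infimum being taken over $(x,y)\in\R^2$. Thus $\Delta_0=\infty$ means that all of $u^0$ lies to the right of all of $v^0$. The main result of this paper is the following.

\begin{thm}\label{thm:main}
Let $\alpha>0$ and assume \eqref{eq:data}. There is a time $t_*\in[0,\Delta_0/2]$, given by \eqref{eq:tstar} below, such that for $0<T<\infty$:
\begin{itemize}
\item if $T\le t_*$, then \eqref{eq:sys} has exactly one bounded weak solution, which is regular and satisfies $uv=0$ a.e.;
\item if $T>t_*$, then \eqref{eq:sys} has a continuum of regular weak solutions with pairwise different total densities.
\end{itemize}
Moreover, $t_*=\infty$ if and only if $\Delta_0=\infty$. If $\Delta_0<\infty$, then $t_*=0$ if and only if $\alpha\le1$ or $\Delta_0=0$.
\end{thm}

In particular, uniqueness fails instantly whenever $u^0v^0\not\equiv0$, even for smooth and strictly positive data.

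The second result describes how large the set of solutions is. We denote by $U,V,S$ the primitives $\int_{-\infty}^x$ of $u,v,s$. Solutions are said to {\em converge weakly} if $U$ and $V$ converge uniformly on $[0,T]\times\R$.

\begin{thm}\label{thm:closure}
Assume \eqref{eq:data}. The set of relaxed solutions is compact for weak convergence.
\begin{itemize}
\item If $\alpha\le1$, it is the closure of the set of regular weak solutions.
\item If $\alpha>1$, this closure contains every relaxed solution such that $\gamma s\ge\min(s,\delta_0)$ a.e.\ for some $\delta_0>0$.
\end{itemize}
All solutions here have the same initial data.
\end{thm}

To select a solution, we use the mass coordinate $m=S(t,x)\in[0,M]$. For every relaxed solution, we will show that
\begin{equation}\label{eq:profile}
(U-V)(t,x)=C(t,S(t,x)),\qquad s(t,x)=\rho(t,S(t,x))
\end{equation}
with a Lipschitz function $C$, which we call the {\em profile}, and a function $\rho$ that is continuous for $t>0$. The profile of a bounded weak solution satisfies
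\begin{equation}\label{eq:HJ}
\pa_tC+k\,\big(1-(\pa_mC)^2\big)=0
\end{equation}
almost everywhere, with $k=\rho$.

\begin{Def}\label{def:adm}
A bounded weak solution is {\em admissible} if $C$ is a viscosity subsolution of \eqref{eq:HJ} with $k=\rho$. That is, for $\phi\in C^1$ we have $\pa_t\phi+\rho\,(1-(\pa_m\phi)^2)\le0$ at every local maximum of $C-\phi$ in $(0,T)\times(0,M)$.
\end{Def}

Let $(u_\eps,v_\eps)$, $\eps\in(0,1)$, be the nonnegative solutions from \cite{Sk} to \eqref{eq:sys} with the additional terms $\eps\,\pa_x^2u_\eps$ and $\eps\,\pa_x^2v_\eps$. We use only the following part of \cite[Proposition 3.1]{Sk}: the norms in \eqref{eq:class} are bounded uniformly in $\eps$, and
\begin{equation}\label{eq:fisher}
\sqrt\eps\,\pa_x\sqrt{u_\eps},\ \sqrt\eps\,\pa_x\sqrt{v_\eps}\quad\mbox{are bounded in }L^2((0,T)\times\R).
\end{equation}

\begin{thm}\label{thm:select}
Let $\alpha>0$ and assume \eqref{eq:data}.
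\begin{itemize}
\item There is an admissible regular weak solution. The family $(u_\eps,v_\eps)$ is weakly precompact, and all its limits as $\eps\to0$ are admissible.
\item An admissible solution satisfies $\int_0^t\int_\R uv\diff x\diff\tau>0$ if and only if $t>t_*$.
\item If $\alpha\le1$, the admissible solution is unique. Hence the whole family $(u_\eps,v_\eps)$ converges weakly to it.
\end{itemize}
\end{thm}

For one interface, $t_*$ is the collision time of two non-interacting populations. Let $\hat u,\hat v$ solve $\pa_tw=\pa_x^2P(w)$ with data $u^0,v^0$.

\begin{cor}\label{cor}
Assume \eqref{eq:data}, with $u^0,v^0\ne0$ supported in $(-\infty,0]$ and $[0,\infty)$, respectively. Then
\begin{equation}\label{eq:collision}
t_*=\sup\{t\ge0:\ \sup\supp\hat u(t)+t\le\inf\supp\hat v(t)-t\}.
\end{equation}
Suppose in addition that $u^0$ has compact support and $v^0(x)=u^0(-x)$. Then there is an admissible regular weak solution with $\int_0^\infty u(t)\diff x>0$ for every $t\in(t_*,T]$, and no bounded weak solution has this property at a time $t\le t_*$. Furthermore, every vanishing-viscosity limit satisfies, with $K$ independent of $T$,
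\begin{equation}\label{eq:crossing}
\int_{-\infty}^0u(t)\diff x+\int_0^\infty v(t)\diff x\le K\,t^{-\min(\alpha,1)/2}\sqrt{\log t},\qquad 2\le t\le T.
\end{equation}
\end{cor}

\begin{rem}
We add three comments.
\begin{itemize}
\item[i)] In the setting of \cite{CJSY}, one can thus take $\mathcal F=(t_*,T]$, and this is optimal. Here $t_*\le\operatorname{dist}(0,\supp u^0)$, which is strictly less than the bound in \eqref{eq:old}. By \eqref{eq:crossing}, asymptotically all the mass changes sides.
\item[ii)] If $u^0=v^0$, then $u=v=s/2$ with $\pa_ts=\pa_x^2P(s)$ is a relaxed solution with $\gamma=1$. So, for every $\alpha>0$, there are weak solutions on which the advection has an arbitrarily small macroscopic effect.
\item[iii)] For $\alpha>1$, we prove neither the uniqueness of admissible solutions after $t_*$ nor Theorem \ref{thm:closure} with $\delta_0=0$. In this range the scaling $(t,x,s)\mapsto(rt,rx,r^{1/(\alpha-1)}s)$ of \eqref{eq:sys} relates small scales to small densities, and our stability estimate degenerates at vacuum.
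\end{itemize}
\end{rem}

We now outline the proofs. A given profile determines the total density through a scalar parabolic equation, so \eqref{eq:sys} reduces to \eqref{eq:HJ} with a nonlocal coefficient $k=\rho[C]$. Every function of $m$ with slopes $\pm1$ is a stationary solution of \eqref{eq:HJ}, whatever $k$ is, and the maximum of two almost-everywhere solutions is again one. We can therefore stop the viscosity solution at a zigzag of our choice and close the coupling by a fixed point. Such solutions break up into thin pure layers that block each other. Lowering the zigzag in small steps reproduces a prescribed friction. This picture is analogous to the relaxation of the unstable Muskat problem \cite{Ot,Sz}; the resemblance of the two problems was noted in \cite{EP}. For $\alpha\le1$, the main difficulty is that $s$ has no positive lower bound on $\R$. We prove that $C\mapsto\rho[C]$ nevertheless satisfies an estimate of log-Lipschitz type in the supremum norm, uniformly down to vacuum.

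\section{Proofs of Theorems \ref{thm:main}, \ref{thm:closure}, \ref{thm:select}, and Corollary \ref{cor}}

Throughout, $\|\cdot\|$ is the supremum norm, $K$ is a constant that may change from line to line, $H=U-V$, and $c=\pa_mC$. Since $|\pa_xH|\le\pa_xS$, the first relation in \eqref{eq:profile} defines a $1$-Lipschitz function $C(t,\cdot)$ on $[0,M]$, and $u-v=s\,c(t,S)$. Two states of mass $M$ satisfy
\begin{equation}\label{eq:CH}
\big|\,\|C-\bar C\|-\|H-\bar H\|\,\big|\le\|S-\bar S\|.
\end{equation}
Let $C^0$ be the profile of the data. We denote by $\cC$ the set of continuous functions on $[0,T]\times[0,M]$ that are $1$-Lipschitz in $m$ and equal $C^0$ at $m=0$ and $m=M$.

\begin{lem}\label{lem:prim}
Let $u,v\ge0$ satisfy the first two conditions in \eqref{eq:class} and solve $\pa_tu=\pa_xJ_u$, $\pa_tv=\pa_xJ_v$ with data $u^0,v^0$ and $J_u,J_v\in L^2((0,T)\times\R)$. Then $\pa_tU=J_u$, $\pa_tV=J_v$, the masses are conserved, and $C\in\cC$. The functions $U,V$ are H\"older continuous, with constants depending only on the norms involved. If
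\begin{equation}\label{eq:jac}
\pa_xS\,\pa_tH-\pa_xH\,\pa_tS=s\,Q(t,S)
\end{equation}
for an integrable $Q$, then $\pa_tC=Q$ in the sense of distributions.
\end{lem}

\begin{proof}
A cutoff at scale $R$ has a derivative of size $R^{-1/2}$ in $L^2$, so the equations may be integrated from $-\infty$. Thus $U-U^0\in H^1(0,T;L^2(\R))$. This gives conservation of mass and, as $U$ is Lipschitz in $x$, H\"older continuity. The same holds for $V$, and $C\in\cC$ by \eqref{eq:CH}.

For $\varphi\in C_c^\infty((0,T)\times(0,M))$, put $\psi=-\int_{S}^M\varphi(t,m)\diff m$. This $H^1_{\rm loc}$ function vanishes for large $x$. It does not depend on $x$ near $-\infty$, where $H\to0$. Hence
\[
0=\iint(\pa_tH\,\pa_x\psi-\pa_xH\,\pa_t\psi)\diff x\diff t=\iint(Q\,\varphi+C\,\pa_t\varphi)\diff m\diff t,
\]
by the substitution $\diff m=s\diff x$ and an integration by parts in $m$.
\end{proof}

For $C\in\cC$, we say that $s\ge0$ is {\em driven by $C$} if it satisfies \eqref{eq:class} and
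\begin{equation}\label{eq:driven}
\pa_ts=\pa_x^2\big(P(s)-C(t,S)\big),\qquad s(0)=s^0.
\end{equation}
We put $X(t,m)=\inf\{x:S(t,x)>m\}$ and $Y(t,m)=\int_0^mX(t,m')\diff m'$, which is convex in $m$. Objects associated with a second function $\bar C\in\cC$ carry a bar, and
\[
d(t)=\max_{[0,t]\times[0,M]}|C-\bar C|.
\]
The next two propositions concern only the scalar equation \eqref{eq:driven}. They are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{proposition}\label{prop:driven}
Every $C\in\cC$ drives exactly one density $s=s[C]$. It has the following properties.
\begin{itemize}
\item[(a)] $s\le L$, where $P(L)=P(\|s^0\|)+2M$, and $\int s(t)|x|\diff x\le K(1+t)$ with $K$ independent of $C$ and $T$.
\item[(b)] $s=\rho(t,S)$ for a function $\rho=\rho[C]$ that is continuous on $(0,T]\times[0,M]$ and vanishes at $m=0,M$. If $\alpha\le1$, then $\rho>0$ for $0<m<M$.
\item[(c)] $Y(t,m)=Y(0,m)+\int_0^t(C-P(\rho))(\tau,m)\diff\tau$ for $0<m<M$.
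\item[(d)] $\|(Y-\bar Y)(t)\|\le\int_0^td\diff\tau$ and $\|(S-\bar S)(t)\|^2\le4L\int_0^td\diff\tau$.
\item[(e)] If $s(t_1)=\bar s(t_1)$, then $\|(X-\bar X)(t)\|\le2(t-t_1)$ for $t\ge t_1$. If $\alpha>1$, then $\|X(t)-X(0)\|\le t+K\sqrt t$.
\end{itemize}
\end{proposition}

Since $\diff m=s\diff x$, the open set $\{\rho(t,\cdot)>0\}$ has full measure. On it, $X(t,\cdot)$ is $C^1$ with derivative $1/\rho$.

\begin{proposition}\label{prop:stab}
If $\alpha\le1$, then for all $t\in(0,T]$, $m\in[0,M]$, and $\ell\ge1$,
\begin{equation}\label{eq:stab}
|\rho-\bar\rho|(t,m)\le K\Big(\ell\,d(t)+\ell^2\int_0^td\diff\tau+e^{-\ell}\Big),
\end{equation}
where $K=K(\alpha,L)$. If $\alpha>1$ and $\lambda_0>0$, then \eqref{eq:stab} holds with $K=K(\alpha,L,\lambda_0)$ wherever $\max(\rho,\bar\rho)\ge\lambda_0$.
\end{proposition}

It follows that, for every $\alpha>0$, the map $C\mapsto\rho[C]$ is continuous in the supremum norm. For $\alpha\le1$, an argument of Yudovich type gives more.

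\begin{lem}\label{lem:osgood}
Let $\alpha\le1$ and suppose that $d(t)\le\eps+\int_0^t\|(\rho-\bar\rho)(\tau)\|\diff\tau$ on $[0,T]$. Then $d(T)\le\omega(\eps)$, where $\omega$ is independent of $C,\bar C$ and $\omega(0+)=\omega(0)=0$.
\end{lem}

\begin{proof}
Let $E(t)$ be the right-hand side. By \eqref{eq:stab}, the function $y=E+\ell\int_0^tE+e^{-\ell}$ satisfies $y'\le K\ell y$. For $0\le\theta\le1/(2K)$ and every $\ell\ge1$, we get
\[
E(t+\theta)\le e^{\ell/2}(1+\ell T)E(t)+e^{-\ell/2}.
\]
The infimum of this bound over $\ell$ tends to zero with $E(t)$. Finitely many steps cover $[0,T]$.
\end{proof}

We can now rewrite the system as an equation for the profile alone.

\begin{lem}\label{lem:dict}
The relaxed solutions correspond one to one to the Lipschitz functions $C\in\cC$ with $C(0)=C^0$ and
\begin{equation}\label{eq:incl}
-\rho[C]\,(1-c^2)\le\pa_tC\le0\quad\mbox{a.e.}
\end{equation}
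The total density is $s[C]$. The solution has friction $\gamma$ if and only if \eqref{eq:HJ} holds a.e.\ with $k(t,S)=(1-\gamma)s$. Weak convergence of relaxed solutions is equivalent to uniform convergence of their profiles.
\end{lem}

\begin{proof}
Let $(u,v)$ be a relaxed solution. We add the equations \eqref{eq:relaxed} and use that $\pa_xP(s)=0$ a.e.\ on $\{s=0\}$. This shows $s=s[C]$. The left-hand side of \eqref{eq:jac} equals $-4(1-\gamma)uv=-(1-\gamma)s^2(1-c^2)$, so Lemma \ref{lem:prim} gives \eqref{eq:HJ}.

Conversely, \eqref{eq:incl} means that \eqref{eq:HJ} holds with some measurable $0\le k\le\rho$. By continuity, it also gives
\begin{equation}\label{eq:slow}
0\le C(t_1,m)-C(t_2,m)\le\int_{t_1}^{t_2}\rho(\tau,m)\diff\tau\quad\mbox{for all }m\mbox{ and }t_1<t_2.
\end{equation}
Put $s=s[C]$, $H=C(t,S)\in H^1_{\rm loc}$, and $u,v=(s\pm\pa_xH)/2\ge0$. On $\{s>0\}$, preimages of null sets under $(t,x)\mapsto(t,S)$ are null. So the chain rule applies a.e.\ there, and
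\[
\pa_tH=-k(1-c^2)+c\,(\pa_xP(s)-cs)=\frac{u-v}{s}\,\pa_xP(s)-s+4\gamma\frac{uv}{s}.
\]
On $\{s=0\}$, we have $\rho(t,S)=0$ and $\pa_tS=0$ a.e., so $\pa_tH=0$ a.e.\ by \eqref{eq:slow}. Together with \eqref{eq:driven}, this is \eqref{eq:relaxed}. The last claim follows from \eqref{eq:CH} and Proposition \ref{prop:driven}(d).
\end{proof}

Integrating \eqref{eq:HJ}, we find that every bounded weak solution satisfies
\begin{equation}\label{eq:overlap}
4\int_0^t\!\int_\R uv\diff x\diff\tau=\int_0^M\big(C^0-C(t)\big)\diff m.
\end{equation}

Next, we study \eqref{eq:HJ} with a given coefficient. Let $\cK$ be the set of continuous $k:(0,T]\times[0,M]\to[0,L]$ that vanish at $m=0,M$. In the next lemma, all functions on $[t_0,T]\times[0,M]$ other than the coefficients are Lipschitz, $1$-Lipschitz in $m$, and equal to $C^0$ at $m=0,M$.

\begin{lem}\label{lem:HJ}
Let $k,\bar k\in\cK$. If $C$ is a viscosity subsolution of \eqref{eq:HJ} and $\pa_t\bar C+\bar k(1-\bar c^2)\ge0$ a.e., then
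\begin{equation}\label{eq:comp}
\|(C-\bar C)_+(t)\|\le\|(C-\bar C)_+(t_0)\|+\int_{t_0}^t\|(\bar k-k)_+(\tau)\|\diff\tau.
\end{equation}
For every $1$-Lipschitz $f$ with the end values of $C^0$, there is a unique viscosity subsolution $\Phi[k;t_0,f]$ that equals $f$ at $t_0$ and solves \eqref{eq:HJ} a.e.
\end{lem}

\begin{proof}
Let $e(t)$ be the right-hand side of \eqref{eq:comp}. If the inequality fails, then for small $\eps>0$ the function $C-\bar C-e(t)-\eps/(T-t)$ has a positive maximum, attained only in a compact subset of $(t_0,T)\times(0,M)$. A local maximum persists near this set when $\bar C$ is replaced by a mollification $\bar C_\nu$. Jensen's inequality and the continuity of $\bar k$ give $\pa_t\bar C_\nu+\bar k(1-\bar c_\nu^2)\ge-o(1)$ there. The subsolution property then yields $e'+\eps/T^2\le(\bar k-k)_++o(1)$, which is false for small $\nu$. This proves \eqref{eq:comp} and uniqueness.

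If $k$ is smooth and vanishes near $m=0,M$, we extend it by zero, extend $f$ by constants, and add a viscosity $\nu\,\pa_m^2$. The derivative stays in $[-1,1]$, because the constants $\pm1$ solve the differentiated equation. As $\nu\to0$, we obtain a viscosity solution \cite{CL} whose derivative is the entropy solution \cite{Kr} of
\begin{equation}\label{eq:claw}
\pa_tc+\pa_m\big(k(1-c^2)\big)=0.
\end{equation}
A general $k\in\cK$ is a bounded limit of such coefficients, uniformly for $t$ away from zero. The solutions converge uniformly by \eqref{eq:comp}. Their limit is a Lipschitz viscosity solution, so it solves \eqref{eq:HJ} a.e.
\end{proof}

We turn to the construction of solutions. A {\em zigzag} is a continuous function on $[0,M]$ with the end values of $C^0$ that consists of finitely many pieces of slope $\pm1$. Let $f$ be $1$-Lipschitz with these end values, and let $0=m_0<\dots<m_n=M$ be a partition of mesh $h$. Then
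\begin{equation}\label{eq:zig}
Z[f](m)=\max_i\big(f(m_i)-|m-m_i|\big)
\end{equation}
is a zigzag. It equals $f$ at the nodes and satisfies $f-h\le Z[f]\le f$.

Fix times $0=t_0<\dots<t_J=T$ and zigzags $C^0\ge G_1\ge\dots\ge G_J$. For $k\in\cK$, define $C=\cG[k]$ by $C(0)=C^0$ and
\[
C(t)=\max\big(\Phi[k;t_{j-1},C(t_{j-1})](t),\,G_j\big),\qquad t_{j-1}\le t\le t_j.
\]
Then $\cG[k]\in\cC$ is Lipschitz and solves \eqref{eq:HJ} a.e., since both functions under the maximum do. By \eqref{eq:comp},
\begin{equation}\label{eq:Gcont}
\|\cG[k]-\cG[\bar k]\|\le\int_0^T\|(k-\bar k)(t)\|\diff t.
\end{equation}

\begin{proposition}\label{prop:fix}
Let $\cB\subset\cC$ be nonempty, closed, and convex. Suppose that $C\mapsto\cG[(\rho[C]-\delta)_+]$ maps $\cB$ into itself for all small $\delta>0$. Then there is $C\in\cB$ with $C=\cG[\rho[C]]$ which is the profile of a regular weak solution.
\end{proposition}

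\begin{proof}
\step{Step 1: The fixed point.} The map is continuous, and its image is bounded and equi-Lipschitz. By Schauder's theorem, it has a fixed point $C_\delta$. Along a sequence $\delta\to0$, $C_\delta$ converges uniformly to some $C\in\cB$ with $C=\cG[\rho[C]]$. By Lemma \ref{lem:dict}, $C$ defines a bounded weak solution. Since $s[C_\delta]\to s[C]$ pointwise for $t>0$, it remains to bound $\pa_x\max(s[C_\delta],\delta)^{\alpha/2}$ in $L^2$, uniformly in $\delta\le1$.

\step{Step 2: The entropy of the total density.} We drop the index $\delta$ and put $k=(\rho-\delta)_+$. Then $(\pa_mk)(t,S)=\pa_x\log\max(s,\delta)$, which is bounded by $K_\delta|\pa_xs^\alpha|$. Hence $k\in L^2(0,T;H_0^1(0,M))$. We test \eqref{eq:driven} with $\log\max(s/\delta,1)\in L^2(0,T;H^1(\R))$. The usual chain rule in time and conservation of mass give
\[
\frac4{\alpha^2}\iint\big|\pa_x\max(s,\delta)^{\alpha/2}\big|^2\diff x\diff t=\int_\R\big(\beta_\delta(s^0)-\beta_\delta(s(T))\big)\diff x+\iint\pa_mk\,\pa_m\cG[k]\diff m\diff t,
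\]
where $\beta_\delta(z)=\int_0^z\log\max(r,\delta)\diff r$. As $|\beta_\delta(z)|\le z|\log z|+z$, the first term on the right is bounded by Proposition \ref{prop:driven}(a).

\step{Step 3: The mixing entropy.} We bound the last term from above, independently of $k$. By approximation in $L^2(0,T;H^1_0)$ and \eqref{eq:Gcont}, we may assume that $k\in\cK$ is smooth and vanishes near $m=0,M$. The domain splits into finitely many rectangles $(t_{j-1},t_j)\times I$ on which $G_j$ has a constant slope $g=\pm1$. On such a rectangle, write $\cG[k]=\max(\Phi,G_j)$, and let now $c=\pa_m\Phi$.

For smooth convex $\eta$, the entropy inequality for \eqref{eq:claw} reads
\[
\pa_t\eta(c)+\pa_m(k\,q(c))+r(c)\,\pa_mk\le0,
\]
with $r(c)=\int_0^c\eta''(z)(1-z^2)\diff z$ and $q=(1-c^2)\eta'-r$. We use it for
\[
\eta(c)=\tfrac{1+c}2\log\tfrac{1+c}2+\tfrac{1-c}2\log\tfrac{1-c}2,
\]
which is the mixing entropy of \cite{CJSY,EP}. This is justified by taking $\eta(\kappa c)$ and letting $\kappa\uparrow1$. Then $r(c)=c$, and $\eta,q$ are bounded. Let $\chi=\min(N(\Phi-G_j)_+,1)$, and let $\chi'\ge0$ be the derivative of the outer function. Multiplying by the Lipschitz function $\chi$, we get
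\[
\pa_t(\chi\eta)+\pa_m\big(\chi k(q+g)\big)+\chi\,(c-g)\,\pa_mk\le\chi'k\,\big[(q+g)(c-g)-(1-c^2)\eta\big].
\]
With $\theta=(1+gc)/2$, the bracket equals $-4(1-\theta)(\theta\log\theta+1-\theta)\le0$. Hence the integral of $\chi(c-g)\pa_mk$ over the rectangle is at most $K(L,M,T)$. As $N\to\infty$, $\chi(c-g)\to\pa_m\cG[k]-g$ a.e. Finally, $|\int_Ig\,\pa_mk\diff m|\le L$. Summing over the rectangles completes the proof.
\end{proof}

We now define $t_*$. Let $s^\sharp=s[C^0]$ be the density driven by the time-independent profile $C^0$, with associated functions $\rho^\sharp,X^\sharp,Y^\sharp$. It exists for all $t\ge0$. For segregated data, it is an evolution of the kind studied in \cite{SS}. With $c^0=\pa_mC^0$, let
\[
\cI=\{(m,m'):\ 0<m<m'<M,\ c^0(m)>-1,\ c^0(m')<1\}.
\]
These are the pairs for which some $u$ sits at $m$ and some $v$ sits at $m'$. Let $\cA$ be the set of $m\in(0,M)$ such that $\cI\cap I^2$ has positive measure for every neighbourhood $I$ of $m$. We put
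\begin{equation}\label{eq:tstar}
t_*=\inf\{t>0:\ \rho^\sharp(t,m)>0\mbox{ for some }m\in\cA\},\qquad\inf\emptyset=\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $(0,M)\setminus\cA$ is open. Near each of its points, $C^0$ is convex with slopes $\pm1$. So on each of its components,
\begin{equation}\label{eq:V}
C^0(m)=|m-\bar m|+\mathrm{const}\quad\mbox{for some }\bar m.
\end{equation}
In particular, $\cA=\emptyset$ if and only if $\cI$ is null. For a driven density, let
\[
\Delta(t)=\essinf_{(m,m')\in\cI}\big(X(t,m')-X(t,m)\big).
\]
Then $\Delta(0)=\Delta_0$. Since $X(t,\cdot)$ is continuous wherever $\rho(t,\cdot)>0$, we have for $t>0$
\begin{equation}\label{eq:gapvac}
\Delta(t)>0\quad\Longrightarrow\quad\rho(t,\cdot)=0\mbox{ on }\cA.
\end{equation}

\step{Step 1: Gaps close with speed at least two.} We claim that
\begin{equation}\label{eq:gap}
\Delta^\sharp(t)\ge2(t_*-t)\quad\mbox{for }0\le t<t_*.
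\end{equation}
Let $t<t'<t_*$. Then $\cA$ is null, because $\rho^\sharp(t',\cdot)>0$ a.e. For a.e.\ $(m,m')\in\cI$, we therefore have $m,m'\notin\cA$, $c^0(m)=1$, and $c^0(m')=-1$. By \eqref{eq:V}, $m$ and $m'$ lie in different components. So there are $a,b\in\cA$ with $m<a\le b<m'$ such that $c^0=1$ on $(m,a)$ and $c^0=-1$ on $(b,m')$. Proposition \ref{prop:driven}(c) shows that $Y^\sharp(t')\le Y^\sharp(t)+(t'-t)C^0$, with equality at $a$ and $b$. Comparing one-sided derivatives at these points, we find
\[
X^\sharp(t,a-)+(t'-t)\le X^\sharp(t',a-)\le X^\sharp(t',b+)\le X^\sharp(t,b+)-(t'-t).
\]
Thus $X^\sharp(t,m')-X^\sharp(t,m)\ge2(t'-t)$, and \eqref{eq:gap} follows.

\step{Step 2: The value of $t_*$.} Taking $t=0$ in \eqref{eq:gap} gives $t_*\le\Delta_0/2$. If $\Delta_0=\infty$, then $\cA=\emptyset$ and $t_*=\infty$. If $\Delta_0<\infty$ and $\alpha\le1$, then $\cA\ne\emptyset$, and $t_*=0$ by Proposition \ref{prop:driven}(b). If $\Delta_0>0$ and $\alpha>1$, then $\Delta^\sharp(t)>0$ for small $t$ by Proposition \ref{prop:driven}(e), and $t_*>0$ by \eqref{eq:gapvac}.

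\step{Step 3: Uniqueness for $T\le t_*$.} Let $C$ be the profile of a bounded weak solution, and let $t_1$ be the largest time such that $C=C^0$ on $[0,t_1]$. Suppose that $t_1<T$. Since $s(t_1)=s^\sharp(t_1)$, Proposition \ref{prop:driven}(e) and \eqref{eq:gap} give
\[
\Delta(t)\ge2(T-t)-4(t-t_1)>0\quad\mbox{for }0<t-t_1<(T-t_1)/3.
\]
For these times, \eqref{eq:gapvac} and \eqref{eq:slow} show that $C(t)=C^0$ on $\cA\cup\{0,M\}$. On each remaining interval, $C^0$ is the smallest $1$-Lipschitz function with its end values, by \eqref{eq:V}. As $C(t)\le C^0$, we get $C(t)=C^0$, contrary to the choice of $t_1$. So $C\equiv C^0$. The solution is therefore unique, and $uv=0$ by \eqref{eq:overlap}. A regular weak solution exists by Proposition \ref{prop:fix} with $\cB=\cC$ and any choice of zigzags.

\step{Step 4: The profile $C^0$ is not a subsolution if $T>t_*$.} There are $t<T$ and an open interval $I$ meeting $\cA$ such that $\rho^\sharp(t,\cdot)>0$ on $I$. Pick points of differentiability $m<m'$ in $I$ with $(m,m')\in\cI$. If $|c^0|<1$ at one of them, the subsolution inequality for $k=\rho^\sharp$ fails there. Otherwise $c^0(m)=1$ and $c^0(m')=-1$. Then $C^0$ has a local maximum in $(m,m')$, and the inequality fails for a constant test function.

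\step{Step 5: A continuum of solutions for $T>t_*$.} By Step 4, $\Phi^\sharp=\Phi[\rho^\sharp;0,C^0]$ differs from $C^0$. It is nonincreasing in time, so $\Phi^\sharp(T,m_*)=C^0(m_*)-2a$ for some $m_*$ and $a>0$. Choose $\eps\in(0,a)$ such that $\|C-C^0\|\le\eps$ implies $T\|\rho[C]-\rho^\sharp\|\le a$. Fix a partition of mesh at most $\eps/2$ with $m_*$ as a node. For $0<\mu<\eps/2$, let $J=1$ and
\[
G_1=Z\big[\max(\Phi^\sharp(T),C^0-\mu)\big].
\]
Then $C^0-\eps\le G_1\le C^0$ and $G_1(m_*)=C^0(m_*)-\mu$. Proposition \ref{prop:fix} with $\cB=\cC$ gives a regular weak solution whose profile $C_\mu$ lies between $G_1$ and $C^0$. By \eqref{eq:comp},
\[
\Phi[\rho[C_\mu];0,C^0](T,m_*)\le C^0(m_*)-a<G_1(m_*).
\]
Hence $C_\mu(T,m_*)=C^0(m_*)-\mu$, and the solutions are pairwise different. So are their total densities, because $u-v=\pa_xP(s)-\pa_tS$ is determined by $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
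The profiles of relaxed solutions are equi-Lipschitz. Condition \eqref{eq:incl} passes to uniform limits, since $\rho[\,\cdot\,]$ is continuous and $c\mapsto c^2$ is convex. This proves compactness.

Let $\bar C$ be the profile of the relaxed solution to be approximated. It satisfies $\pa_t\bar C+\bar k(1-\bar c^2)\ge0$ with $\bar k=(\bar\rho-\delta_0)_+\in\cK$, where we set $\delta_0=0$ if $\alpha\le1$. Given $\eps>0$, take time steps of length at most $\eps/(2L)$ and $G_j=Z[\bar C(t_j)]$, for a fixed partition of mesh at most $\eps/2$. These zigzags decrease with $j$, and $\bar C(t)-\eps\le G_j\le\bar C(t)$ on $[t_{j-1},t_j]$. Applying \eqref{eq:comp} on each time step, we obtain for all $k\in\cK$
\begin{equation}\label{eq:track}
-\eps\le\cG[k](t)-\bar C(t)\le\int_0^t\|(\bar k-k)_+(\tau)\|\diff\tau.
\end{equation}

If $\alpha\le1$, we apply Proposition \ref{prop:fix} with $\cB=\cC$. By \eqref{eq:track} and Lemma \ref{lem:osgood}, the resulting profile satisfies $\|C-\bar C\|\le\omega(\eps)$.

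If $\alpha>1$, let $\cB=\{C\in\cC:\|C-\bar C\|\le\eps\}$, with $\eps$ so small that $\|\rho[C]-\bar\rho\|\le\delta_0/2$ on $\cB$. For $\delta\le\delta_0/2$ and $C\in\cB$, we have $(\rho[C]-\delta)_+\ge\bar k$. By \eqref{eq:track}, Proposition \ref{prop:fix} applies and gives a regular weak solution with profile in $\cB$.

In both cases, we let $\eps\to0$ and use Lemma \ref{lem:dict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
\step{Step 1: Existence, overlap, and uniqueness.} Take $J=1$ and $G_1=Z[C^0]$ with the two nodes $0,M$. This zigzag lies below every element of $\cC$, so $\cG[k]=\Phi[k;0,C^0]$. Proposition \ref{prop:fix} with $\cB=\cC$ gives an admissible regular weak solution.

If an admissible solution has $uv=0$ a.e.\ on $(0,t)\times\R$, then $C=C^0$ on $[0,t]$ by \eqref{eq:overlap}. Step 4 of the proof of Theorem \ref{thm:main} then shows $t\le t_*$. The converse is part of that theorem.

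For two admissible solutions, \eqref{eq:comp} applies in both directions and gives $d(t)\le\int_0^t\|\rho-\bar\rho\|\diff\tau$. If $\alpha\le1$, then $d=0$ by Lemma \ref{lem:osgood}.

\step{Step 2: The viscous system in mass coordinates.} The viscous fluxes are bounded in $L^2$. By Lemma \ref{lem:prim} and the moment bound, $U_\eps,V_\eps$, and hence $C_\eps$, converge uniformly along a subsequence of any given sequence. Let $\eps\to0$ along such a subsequence. By Lemma \ref{lem:compact} below, $s_\eps\to s$ in $L^1(0,T;L^\infty(\R))$. Passing to the limit in the equation for $s_\eps$ gives $s=s[C]$.

By \eqref{eq:fisher} and $\diff m=s_\eps\diff x$, we can write $s_\eps=\rho_\eps(t,S_\eps)$, where $\sqrt\eps\,\rho_\eps$ and $\sqrt\eps\,\rho_\eps c_\eps$ are bounded in $L^2(0,T;H_0^1(0,M))$. The inequality $|\rho_\eps-\rho|(t,S_\eps)\le|s_\eps-s|+|\rho(t,S)-\rho(t,S_\eps)|$ shows that
\begin{equation}\label{eq:rhoeps}
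\int_0^T\|(\rho_\eps-\rho)(t)\|\diff t\to0.
\end{equation}
The viscosity adds $\eps(s_\eps\,\pa_x^2H_\eps-\pa_xH_\eps\,\pa_xs_\eps)$ to the left-hand side of \eqref{eq:jac}. Therefore
\begin{equation}\label{eq:viscHJ}
\pa_tC_\eps=-\rho_\eps(1-c_\eps^2)+\eps\big(\pa_m(\rho_\eps^2c_\eps)-2\rho_\eps c_\eps\,\pa_m\rho_\eps\big).
\end{equation}
The last term tends to zero in $L^2$, so $C$ is Lipschitz and satisfies \eqref{eq:incl}. It suffices to show that $C$ is a viscosity subsolution. Then \eqref{eq:HJ} holds a.e.\ with $k=\rho$, and Lemma \ref{lem:dict} concludes the proof.

\step{Step 3: The subsolution property.} Let $\phi$ be smooth, and let $C-\phi$ have a strict global maximum at an interior point $(t_0,m_0)$; it is enough to consider such test functions. For $z=C_\eps-\phi$, equation \eqref{eq:viscHJ} becomes
\[
\pa_tz=E_\eps+b\,\rho_\eps\,\pa_mz+\eps\,\pa_m(\rho_\eps^2\,\pa_mz),
\]
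where $E_\eps=-\pa_t\phi-\rho_\eps(1-(\pa_m\phi)^2)+\eps\rho_\eps^2\,\pa_m^2\phi$ and $b=c_\eps+\pa_m\phi-2\eps\,\pa_m\rho_\eps\in L^2$. Since $z$ is not known to be smooth, we approximate its maximum. Let $\pi_N$ be the probability measure proportional to $e^{Nz}\diff m$. As $z$ is Lipschitz in $m$, we have $\int e^{Nz}\diff m\ge e^{N\max_mz}/(KN)$ for $N\ge1$. Integration by parts and Young's inequality give
\[
\frac{\diff}{\diff t}\,\frac1N\log\int e^{Nz}\diff m\le\int E_\eps\diff\pi_N+\frac K\eps\int_{\{\pa_mz\ne0\}}b^2e^{N(z-\max_mz)}\diff m.
\]
As $N\to\infty$, the last term tends to zero in $L^1(0,T)$, because $\pa_mz=0$ a.e.\ on the set $\mathcal M(t)$ of maximum points of $z(t,\cdot)$. Hence
\begin{equation}\label{eq:max}
\max_mz(t_0)-\max_mz(t_0-r)\le\int_{t_0-r}^{t_0}\max_{\mathcal M(t)}E_\eps\diff t.
\end{equation}
Suppose that $\pa_t\phi+\rho(1-(\pa_m\phi)^2)>0$ at $(t_0,m_0)$, and thus in a neighbourhood. For small $r$ and then small $\eps$, this neighbourhood contains $\{t\}\times\mathcal M(t)$ for all $t\in[t_0-r,t_0]$. By \eqref{eq:rhoeps}, the right-hand side of \eqref{eq:max} is at most $o(1)$ as $\eps\to0$. This contradicts the strictness of the maximum.
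\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\cA=\{M_u\}$, where $M_u=\int u^0\diff x$. Let $t_c$ be the right-hand side of \eqref{eq:collision}. The supports of $\hat u,\hat v$ do not shrink. So for $t<t_c$, the functions $\hat u(t,x-t)$ and $\hat v(t,x+t)$ are separated by vacuum and form a bounded weak solution with profile $C^0$. This gives $t_c\le t_*$. Conversely, for $0<t<t_*$ the unique solution has $u=s\mathbf 1_{\{S<M_u\}}$, and $s=0$ where $S=M_u$. As in \cite{EP}, the system then decouples: $\frac us\pa_xs^\alpha=\pa_xu^\alpha$, and likewise for $v$. By uniqueness for the scalar equation \cite{BC}, $u=\hat u(t,x-t)$ and $v=\hat v(t,x+t)$. Hence $t_*\le t_c$.

Now let the data be symmetric. In Step 1 of the previous proof, we may take $\cB=\{C\in\cC:C(t,m)=C(t,M-m)\}$, which is invariant by the uniqueness of $s[C]$ and $\Phi$. We obtain an admissible regular weak solution with $v(t,x)=u(t,-x)$. For this solution, $\int_0^\infty u(t)\diff x=0$ is equivalent to $C(t,M/2)=M/2$, hence to $C(t)=C^0$. By \eqref{eq:overlap} and Theorem \ref{thm:select}, this means $t\le t_*$. Up to that time there is no other bounded weak solution.

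To prove \eqref{eq:crossing}, we use the entropy inequality for vanishing-viscosity limits \cite[Step 1 of the proof of Proposition 2.3]{CJSY}: for a.e.\ $t$,
\[
\int_\R(u\log u+v\log v)(t)\diff x+\frac4{\alpha^2}\int_0^t\!\int_\R|\pa_xs^{\alpha/2}|^2\diff x\diff\tau\le\int_\R(u^0\log u^0+v^0\log v^0)\diff x.
\]
By Jensen's inequality with the weight $e^{-|x|/t}/(2t)$ and Proposition \ref{prop:driven}(a), the first integral is at least $-K\log t$ for $t\ge2$. So the dissipation is at most $K\log t$. Let $0\le\zeta\le1$ be smooth, supported in $[-1,1]$, and equal to one on $[-\frac12,\frac12]$. Testing the equation for $u$ on $(0,t)$ with $\zeta((x-\tau)/t)$ removes the advection and gives
\[
\int_{-\infty}^0u(t)\diff x\le\frac Kt+\frac Kt\int_0^t\!\int_{|x-\tau|<t}s^{\alpha/2}|\pa_xs^{\alpha/2}|\diff x\diff\tau.
\]
Since $\int_{|x-\tau|<t}s^\alpha\diff x\le Kt^{(1-\alpha)_+}$, the Cauchy--Schwarz inequality yields the bound for $u$. The argument for $v$ is the same.
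\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:driven}}\label{app:A}

We start with an elementary compactness statement.

\begin{lem}\label{lem:compact}
Let $s_n\ge0$ be uniformly bounded, with uniformly convergent primitives $S_n$. Let $\pa_xP(s_n+\nu_n)$ be bounded in $L^2((0,T)\times\R)$ for some $\nu_n\in[0,1]$. Then $s_n$ converges in $L^1(0,T;L^\infty(\R))$.
\end{lem}

\begin{proof}
Outside a set of times of measure $K/A^2$, we have $\|\pa_xP(s_n(t)+\nu_n)\|_{L^2}\le A$, so $s_n(t)$ has a modulus of continuity depending only on $A$. Hence the difference quotients of $S_n$ with step $r$ approximate $s_n$ in $L^1(0,T;L^\infty)$ as $r\to0$, uniformly in $n$. For fixed $r$, these quotients converge uniformly.
\end{proof}

In Steps 1--3, $s$ is any density driven by $C$, and $L$ is any upper bound for the densities considered. By the proof of Lemma \ref{lem:prim}, $S\in C([0,T];L^\infty(\R))$ and $\pa_tS=\pa_xP(s)-h$, where $h=\pa_x[C(t,S)]$ satisfies $|h|\le s$. We take $s(t)=\pa_xS(t)$ for every $t$.

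\step{Step 1: Comparison with the equation without drift.} Let $\hat s$ solve $\pa_t\hat s=\pa_x^2P(\hat s)$ with $\hat s(t_1)=s(t_1)$, and put $\tau=t-t_1$. It is classical \cite{Va1,Va2} that $\hat s$ satisfies \eqref{eq:class}, that $\hat s\le L$, and that $\hat s>0$ for $\tau>0$ if $\alpha\le1$. The Aronson--B\'enilan estimate \cite{AB} states that $\pa_x^2p(\hat s)\ge-1/((\alpha+1)\tau)$. Since $p(\hat s)\le p(L)$, Taylor's formula gives
\begin{equation}\label{eq:AB}
|\pa_xp(\hat s)|^2\le\frac2\tau\big(p(L)-p(\hat s)\big).
\end{equation}
We claim that
\begin{equation}\label{eq:Winf}
\hat S(t,x-\tau)\le S(t,x)\le\hat S(t,x+\tau).
\end{equation}
The function $\tilde S(t,x)=S(t,x-\tau)$ satisfies $\pa_t\tilde S\le\pa_xP(\tilde s)$. The difference $w=\tilde S-\hat S$ lies in $H^1((t_1,T)\times\R)$ and vanishes at $t_1$. Moreover,
\[
\frac12\frac{\diff}{\diff t}\int_\R w_+^2\diff x\le-\int_{\{w>0\}}\big(P(\tilde s)-P(\hat s)\big)(\tilde s-\hat s)\diff x\le0.
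\]
This proves one inequality in \eqref{eq:Winf}, and the other is symmetric. Thus $|X-\hat X|\le\tau$, which gives the first claim of (e). If $\alpha>1$, then $|\pa_t\hat S|\le K\tau^{-1/2}\pa_x\hat S$ by \eqref{eq:AB}. Taking $t_1=0$ gives the second claim.

\step{Step 2: Continuity.} H\"older estimates for such equations are known, see for instance \cite{HZ,Pa}, but we need their precise scale. We obtain it by comparing with the simpler equation over a short time, a device borrowed from \cite{FP}. For $0<\lambda\le L$, let
\[
F_\lambda(z)=\log\min\big(\max(z,\lambda/4),4\lambda\big),\qquad
\Gamma_\lambda^2=\max_{\lambda/4\le z\le4\lambda}2z^{2-2\alpha}\big(p(4L)-p(z)\big).
\]
Let $\Gamma\ge\Gamma_\lambda$ and $0<R\le\min(\Gamma^{-2},\sqrt t/\Gamma)$. We claim that, with an absolute constant $K_0$,
\begin{equation}\label{eq:holx}
|F_\lambda(s(t,x))-F_\lambda(s(t,y))|\le K_0\big(|x-y|/R\big)^{1/3}.
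\end{equation}
For $r\le R/1000$, put $\theta=(r/R)^{1/3}\le1/10$ and $\tau=\Gamma^2R^2\theta^4$. Then $\tau\le t$, $\tau\le\theta r$, and $\Gamma r/\sqrt\tau=\theta$. Start $\hat s$ at time $t-\tau$. By \eqref{eq:AB}, $F_\lambda(\hat s(t,\cdot))$ has Lipschitz constant at most $\theta/r$. Let $I$ be a closed interval with length in $[r/2,r]$, and let $I^+$ be its $\tau$-neighbourhood. By \eqref{eq:Winf}, the mean $s_I$ of $s(t)$ over $I$ satisfies
\[
(1-4\theta)\min_{I^+}\hat s(t)\le s_I\le(1+4\theta)\max_{I^+}\hat s(t).
\]
Therefore $|F_\lambda(s_I)-F_\lambda(s_{I'})|\le K\theta$ for any two such intervals that intersect. Summing over dyadic scales proves \eqref{eq:holx} for Lebesgue points with $|x-y|\le R/1000$. For larger distances it holds because $F_\lambda$ has oscillation $\log16$.

Since $\lambda$ is arbitrary, $s(t,\cdot)$ is uniformly continuous, uniformly for $t$ away from zero. It tends to zero at infinity and vanishes on every interval on which $S(t,\cdot)$ is constant. So $\rho$ is well defined, with $\rho=0$ at $m=0,M$. When estimating the left-hand side of \eqref{eq:holx}, we may shrink $[x,y]$ to an interval on which $s\ge\lambda/4$. This gives
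\begin{equation}\label{eq:holm}
|F_\lambda(\rho(t,m))-F_\lambda(\rho(t,m'))|\le K_0\Big(\frac{4|m-m'|}{\lambda R}\Big)^{1/3}.
\end{equation}
Equicontinuity in space and $S\in C([0,T];L^\infty)$ imply that $s$, and then $\rho$, is jointly continuous for $t>0$.

If $\alpha\le1$, then $p(4L)-p(z)\le z^{\alpha-1}\log(4L/z)$, and hence
\begin{equation}\label{eq:Gamma}
\Gamma_\lambda^2\le8\lambda^{1-\alpha}\log(16L/\lambda).
\end{equation}
By \eqref{eq:holx}, for fixed $t>0$ and large $j$ the density needs a distance of at least $1/(Kj)$ to fall from $2^{-j}$ to $2^{-j-1}$. The harmonic series diverges, so $s(t)>0$ on $\R$. This proves (b).

\step{Step 3: The potentials.} Let $\Psi(t,x)=\int_{-\infty}^xS(t,y)\diff y$. Integrating the equation for $S$, we get
\[
\Psi(t,x)=\Psi(0,x)+\int_0^t\big(P(s)-C(\tau,S)\big)\diff\tau.
\]
For $t>0$, $\Psi$ is thus $C^1$ in $t$ and $C^2$ in $x$. Since $C=\bar C$ at $m=0,M$, we have $\Psi-\bar\Psi\to0$ as $|x|\to\infty$, uniformly in $t$. At a positive maximum of $\Psi-\bar\Psi-\int_0^td-\eps t$, we would have $t>0$, $S=\bar S$, and $s\le\bar s$. The time derivative would then be at most $-\eps$, which is impossible. Hence $\|(\Psi-\bar\Psi)(t)\|\le\int_0^td$. This proves uniqueness. Interpolation with $|s-\bar s|\le L$ gives the bound for $S-\bar S$ in (d).

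The bound for $Y-\bar Y$ follows from $Y(t,m)=\max_x(mx-\Psi(t,x))$, where the maximum is attained at $X(t,m)$. The same formula shows that $Y$ is Lipschitz in $t$, and that $\pa_tY=-\pa_t\Psi(t,X)=C-P(\rho)$ wherever the derivative exists. This is (c).

\step{Step 4: Existence and bounds.} Let $P_\nu(z)=P(z+\nu)-P(\nu)$, and define $L_\nu$ by $P_\nu(L_\nu)=P_\nu(\|s^0\|)+2M$. We modify $P_\nu$ outside $[0,L_\nu]$ so that it is smooth, with a derivative between two positive constants. Let $C_\nu\to C$ be smooth with $|\pa_mC_\nu|\le1$, and convolve $s^0$ with a narrow Gaussian. The uniformly parabolic equation
\[
\pa_tS=\pa_x\big(P_\nu(\pa_xS)-C_\nu(t,S)\big)
\]
has a smooth solution with bounded derivatives \cite[Chapter V]{LSU}. By linear theory, $S$ has the limits $0$ and $M$ at $\mp\infty$, and $s=\pa_xS$ is positive, has finite first moment, and vanishes at infinity uniformly in $t$.

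We bound $s$ by Kruzhkov's two-point maximum principle. Let $\xi$ solve $P_\nu(\xi')=P_\nu(L_\nu)-2\xi$, $\xi(0)=0$, up to the point $r_0$ where $\xi=M$. Then $\xi'\ge\|s^0\|$. A positive supremum of $S(t,y)-S(t,x)-\xi(y-x)$ over $0\le y-x\le r_0$ would be attained with $t>0$ and $0<y-x<r_0$. At that point, $s(x)=s(y)=\xi'$ and $\pa_xs(y)-\pa_xs(x)\le2\xi''$. The time derivative would be at most $2P_\nu'(\xi')\xi''+2\xi'=-2\xi'<0$, which is impossible. Hence $s\le\xi'(0)=L_\nu$.

Testing the equation for $s$ with $(1+x^2)^{1/2}$ shows that this moment grows at a rate of at most $2P_\nu(L_\nu)+M$. Testing with $P_\nu(s)$ bounds $\pa_xP_\nu(s)$ in $L^2$, uniformly in $\nu$. As in Lemma \ref{lem:prim}, the functions $S$ are equicontinuous, so they converge uniformly along a sequence $\nu\to0$. Lemma \ref{lem:compact} allows us to pass to the limit. This gives a density driven by $C$ that satisfies (a). \qed

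\section{Proof of the stability estimate \eqref{eq:stab}}\label{app:B}

\step{Step 1: The intrinsic scale.} Fix $(t_0,m_0)$ and suppose that $\lambda:=\rho(t_0,m_0)\ge\bar\rho(t_0,m_0)$. We may assume $\lambda\ge e^{-\ell}$ if $\alpha\le1$, and we have $\lambda\ge\lambda_0$ if $\alpha>1$. In both cases, $\sigma=\lambda^{\alpha-1}\ge1/K$. We can take $\Gamma^2=K_1\ell/\sigma\ge\Gamma_\lambda^2$ with a constant $K_1\ge1$; for $\alpha\le1$, this is \eqref{eq:Gamma}. Put $R=\min(\Gamma^{-2},\sqrt{t_0/2}/\Gamma)$. Then \eqref{eq:holm} holds for $t\ge t_0/2$, and
\begin{equation}\label{eq:R}
R\le\sigma,\qquad R^2/\sigma\le t_0/2,\qquad R^{-2}\le K(\ell^2+\ell/t_0).
\end{equation}
In the variables $t=t_0+R^2\tau/\sigma$, $m=m_0+\lambda Ry$, with $-1\le\tau\le0$, we set
\[
Y_1=\frac{Y}{\lambda R^2},\qquad\rho_1=\frac\rho\lambda,\qquad C_1=\frac C{\lambda^\alpha}.
\]
We define $Y_2,\rho_2,C_2$ from $\bar Y,\bar\rho,\bar C$ in the same way. Then
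\[
\pa_\tau Y_i=C_i-P(\rho_i),\qquad|\pa_yC_i|\le1,\qquad\pa_y^2Y_i\ge1/\rho_i.
\]
The last inequality holds in the sense of measures, with equality on $\{\rho_i>0\}$. By Proposition \ref{prop:driven}(d), the functions $W=Y_1-Y_2$ and $f=C_1-C_2$ satisfy
\[
|W|\le A:=\frac1{\lambda R^2}\int_0^{t_0}d\diff t,\qquad|f|\le B:=\frac{d(t_0)}{\lambda^\alpha}.
\]
We will show that, for every integer $N\ge1$,
\begin{equation}\label{eq:scaled}
|\rho_1-\rho_2|(0,0)\le K(\alpha)\,\big(A+NB+2^{-N/3}\big).
\end{equation}
Multiplying by $\lambda$ and taking $N=\lceil5\ell\rceil$ then gives \eqref{eq:stab}, by \eqref{eq:R} and $\int_0^{t_0}d\le t_0\,d(t_0)$.

\step{Step 2: A cylinder of uniform parabolicity.} By \eqref{eq:holm}, there is an absolute $r_1\in(0,1)$ such that $F_1(\rho_i(\tau,\cdot))$ oscillates by at most $1/10$ on $|y|\le r_1$. As $\rho_1(0,0)=1$, we have $\rho_1(0,\cdot)\ge9/10$ there. In particular, this interval corresponds to a subset of $(0,M)$.

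If $\rho_2(0,0)<1/2$, then $\rho_2(0,\cdot)\le3/5$ and $\pa_y^2W(0,\cdot)\le-1/2$ on this interval. A second difference gives $4A\ge r_1^2/2$, and \eqref{eq:scaled} follows.

Now let $\rho_2(0,0)\in[1/2,1]$. Let $[\tau_1,0]\subset[-1,0]$ be the largest interval on which both $\rho_i(\cdot,0)$ stay in $[2/5,2]$. On $[\tau_1,0]\times[-r_1,r_1]$, we have $1/3\le\rho_i\le3$, and $\pa_y^2Y_i$, $\pa_\tau Y_i$ have bounded $C^{1/3}$ seminorms in $y$. We compare $\pa_y^2Y_i$ with its second difference quotient of step $r\le r_1/2$. For $|y|\le r_1/2$, this gives
\[
|\pa_y^2Y_i(\tau,y)-\pa_y^2Y_i(\tau',y)|\le K\big(r^{1/3}+|\tau-\tau'|\,r^{-5/3}\big).
\]
The choice $r=|\tau-\tau'|^{1/2}$ bounds the $C^{1/6}$ seminorm of $\rho_i$ in $\tau$. Hence $\tau_1\le-r_2^2$ for some $r_2=r_2(\alpha)\in(0,r_1/2]$. Let $Q_j=[-4^{-j}r_2^2,0]\times[-2^{-j}r_2,2^{-j}r_2]$. On $Q_0$, $W$ is a classical solution of
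\[
\pa_\tau W=a\,\pa_y^2W+f,\qquad a=\int_0^1\Big(\frac\theta{\rho_1}+\frac{1-\theta}{\rho_2}\Big)^{-\alpha-1}\diff\theta.
\]
The coefficient $a$ is bounded above and below and is H\"older continuous, with constants depending only on $\alpha$.

\step{Step 3: A Schauder estimate with logarithmic loss.} We follow the dyadic argument of \cite{Wa}. Let $W_j$ solve $\pa_\tau W_j=a\,\pa_y^2W_j$ in $Q_j$, with $W_j=W$ on the parabolic boundary. The maximum principle gives $|W-W_j|\le4^{-j}r_2^2B$. The interior Schauder estimate \cite[Chapter 3]{Fr} states that solutions $w$ of the homogeneous equation satisfy $\sup_{Q_{j+1}}|\pa_y^2w|\le K4^j\sup_{Q_j}|w|$. Therefore
\[
|\pa_y^2W_0|\le K(A+B)\ \mbox{ on }Q_1,\qquad|\pa_y^2(W_{j+1}-W_j)|\le KB\ \mbox{ on }Q_{j+2}.
\]
Summing, we get $|\pa_y^2W_N|\le K(A+NB)$ on $Q_{N+1}$. At the origin, the second difference quotients of $W$ and $W_N$ with step $2^{-N-1}r_2$ differ by at most $16B$. That of $W$ differs from $\pa_y^2W(0,0)$ by at most $K2^{-N/3}$. Since $\pa_y^2W=1/\rho_1-1/\rho_2$, this proves \eqref{eq:scaled}. \qed

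\end{document}
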